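\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\va}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Decay for the flux limited Keller-Segel system]
{The flux limited Keller-Segel system; \\ a short proof of the decay of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flux limited Keller-Segel (FLKS) system describes chemotactic cells whose drift velocity saturates. A theorem of Perthame, Vauchelet and Wang states that its solutions in the whole space decay like those of the heat equation, for every mass when the chemical is degraded and for small mass in the parabolic-elliptic case without degradation.

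We give a short self-contained proof, valid in all dimensions $d\geq2$. When the chemical is degraded, the evolution of $\int\log(1+\rho/\delta)$, for one small fixed $\delta$, shows that the gradient of the secreted chemical is square integrable in space and time. Duhamel's formula then gives the optimal rate at once. We add brief proofs of their theorems on radial steady states and on the kinetic derivation.
\end{abstract}

\maketitle

\section{Introduction}

Many micro-organisms move up the gradient of a chemical which they secrete themselves. In the model of Keller and Segel \cite{KS} the resulting drift is proportional to the gradient, and the cell density may blow up. Since cells swim at bounded speed, it is natural to let the drift saturate. Models of this kind appear in \cite{HP,CKWW} and in the description of bacterial pulses \cite{SCB}.

We consider the flux limited Keller-Segel (FLKS) system for a cell density $\rho$ and a chemical concentration $S$,
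\begin{equation}\label{ksf}
\begin{cases}
\p_t\rho=\Delta\rho-\dv\big(\rho\,\phi(|\nabla S|)\nabla S\big), \qquad x\in\R^d,\ t>0,\\[2pt]
\tau\p_tS-\Delta S+\alpha S=\rho,\\[2pt]
\rho(0)=\rho^0\geq0,\qquad S(0)=S^0\ \text{ if }\tau>0,
\end{cases}
\end{equation}
with degradation rate $\alpha\geq0$ and mass $M=\int\rho^0\,dx>0$. The usual cases are $\tau=0$ and $\tau=1$. We allow every $\tau\geq0$, so that a diffusion coefficient in the first equation can be scaled out. The function $\phi$ is of class $C^1$ on $[0,\infty)$ and, for some $A>0$,
\begin{equation}\label{asF}
0\leq\phi(r)\leq\phi(0),\qquad r\phi(r)\leq A,\qquad \phi(0)>0.
\end{equation}

Perthame, Vauchelet and Wang \cite{PVW} derived \eqref{ksf} from a kinetic model, studied its radial steady states, and stated that in dimensions $2$ and $3$ solutions spread at the rate of the heat equation. This last result, \cite[Theorem 5.1]{PVW}, has the longest proof and is the main object of the present paper. (Numbering and comments refer to the arXiv version of \cite{PVW}.)

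The difficult case is that of a large mass with $\alpha>0$. For bounded solutions of the classical system, the corresponding statement goes back to Nagai, Syukuinn and Umesako \cite{NSU}; see also \cite{NY,CEM}. For aggregation-diffusion equations with a regular symmetric potential, decay for every mass has been deduced from the free energy \cite{CGYZ,KaSo}, but no such energy is at hand for \eqref{ksf}. The argument of \cite{PVW} follows \cite{NSU}. It rescales the solution, draws non-optimal $L^p$ rates from a singular Gronwall inequality, and improves them by a bootstrap whose exponents depend on the dimension. The Gronwall step has a gap, see Remark~\ref{rem:gap}. For $\alpha=0$, two further arguments are used, one for $d=2$ and one for $d=3$.

Our proof needs no rescaling, Gronwall lemma, intermediate rate or continuity argument, and it does not distinguish between dimensions. The large mass case rests on the function $w=\log(1+\rho/\delta)$. In $L^2$ of space and time, the first equation controls $\nabla w$ by $\nabla S$ with a factor independent of $\delta$. The second equation controls $\nabla S$ by $\nabla w$ with a factor that tends to $0$ with $\delta$. Hence both are finite, whatever the mass.

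The tools are classical. Estimating the logarithm of a solution goes back to Nash \cite{Nash}, and Winkler \cite{Win} has used space-time bounds on $\nabla\log(1+\rho)$ to construct generalized solutions of chemotaxis systems. The frequency splitting in Lemma~\ref{lem:log} is in the manner of \cite{Nash} and of Brezis and Gallou\"et \cite{BG}. What we add is the use of the small parameter $\delta$ to close the estimate.

We prove the following results, for $d\geq2$.
\begin{itemize}
\item {\it Long time behaviour} (Theorem \ref{thm}, the main result).\\
If $\alpha>0$, or if $\alpha=\tau=0$ and $M$ is small, then
$\|\rho(t)\|_{L^p}\leq Ct^{-\frac d2(1-\frac1p)}$ for $1\leq p\leq\infty$.
\item {\it Radial steady states for $\alpha=0$} (Theorem \ref{th:radial}).\\
None has finite mass if $d>2$. If $d=2$ their masses are the numbers $M>8\pi/\phi(0)$, together with $8\pi/\phi(0)$ when $\phi$ is constant near $0$.
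\item {\it Kinetic derivation} (Theorem \ref{th:kin}).\\
The FLKS system is the diffusion limit of a run and tumble equation with stiff response.
\end{itemize}

Section~\ref{sec:asymp} contains the whole proof of the main result. Sections~\ref{sec:steady} and~\ref{sec:kin} treat the other two statements, which are Theorems 3.1 and 2.2 of \cite{PVW}; there we keep the original strategy and shorten its execution. The one-dimensional result of \cite{PVW} is not revisited. We end with some open questions and an appendix recalling standard facts on the heat equation.

\section{Long time asymptotics}\label{sec:asymp}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $G$ for the heat kernel. Constants $C$ never depend on time or on the parameter $\delta$ below. The drift $b=\phi(|\nabla S|)\nabla S$ satisfies
\begin{equation}\label{b}
|b|\leq\min\big(A,\ \phi(0)|\nabla S|\big).
\end{equation}
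By a solution of \eqref{ksf} we mean a function $\rho\geq0$, bounded in $L^1\cap L^\infty$ on bounded time intervals, such that for $0<h\leq t$
\begin{gather}
\rho(t)=G(h)*\rho(t-h)-\int_0^h\nabla G(s)*(\rho b)(t-s)\,ds,\label{duh}\\
\nabla S(t)=\nabla H(t)+\cT\rho(t),\qquad
\cT\rho(t):=\int_0^{t/\tau}e^{-\alpha s}\,\nabla G(s)*\rho(t-\tau s)\,ds.\label{green}
\end{gather}
Here $H(t)=e^{-\alpha t/\tau}G(t/\tau)*S^0$ with $S^0\in L^\infty$ if $\tau>0$, while $H=0$ and $t/\tau=\infty$ if $\tau=0$. This class contains the finite mass solutions considered in \cite{PVW}, whose data are in $W^{1,p}$ with $p>d$. Integrating \eqref{duh} gives $\|\rho(t)\|_1=M$.

\begin{theorem}\label{thm}
Let $d\geq2$ and assume \eqref{asF}. There is $M_0>0$, depending only on $d$, $\phi(0)$ and $A$, with the following property. If $\alpha>0$, $\tau\geq0$ and $M$ is arbitrary, or if $\alpha=\tau=0$ and $M\leq M_0$, then for each solution of \eqref{ksf} there is a constant $C$ such that
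\[
\|\rho(t)\|_p\leq C\,t^{-\frac d2(1-\frac1p)},\qquad t>0,\quad 1\leq p\leq\infty.
\]
\end{theorem}

Since the mass is conserved, interpolation reduces the theorem to $p=\infty$.

\subsection{Consequences of Duhamel's formula}
Set $\theta=2^{-d/2-2}$ and
\[
N(t)=\|\rho(t)\|_\infty,\qquad N^*(t)=\sup_{t/2\leq s\leq t}N(s),\qquad B(t)=\sup_{t/2\leq s\leq t}\|b(s)\|_\infty .
\]
For $0<h\leq t/2$, formula \eqref{duh} gives
\begin{equation}\label{basic}
N(t)\leq Mh^{-d/2}+\Lambda(t,h)N^*(t),\qquad
\Lambda(t,h):=\int_0^h\big\||\nabla G(s)|*|b(t-s)|\big\|_\infty\,ds .
\end{equation}

\begin{lemma}\label{lem:duh}
{\rm(i)} We have $K:=\sup_{t\geq0}N(t)<\infty$ and, with $C_d$ depending only on $d$,
\begin{equation}\label{smooth}
N(t)\leq C_dM\big(t^{-d/2}+B(t)^d\big)+\theta N^*(t),\qquad t>0.
\end{equation}
{\rm(ii)} If $N(t)\leq Ct^{-d/2}+2\theta N^*(t)$ for all $t\geq t_0>0$, then $\sup_{t>0}t^{d/2}N(t)<\infty$.
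\end{lemma}

\begin{proof}
(i) By \eqref{hk}, $\Lambda(t,h)\leq c_d\sqrt h\,B(t)$. Taking $h=\min\big(t/2,\ \theta^2/(c_dB(t))^2\big)$ in \eqref{basic} gives \eqref{smooth}. Since $B\leq A$, it follows that
\[
\sup_{[0,T]}N\leq\sup_{[0,1]}N+C_dM(1+A^d)+\theta\sup_{[0,T]}N\qquad\text{for every }T.
\]

(ii) The finite quantity $Q(T)=\sup_{0<t\leq T}t^{d/2}N(t)$ satisfies $t^{d/2}N^*(t)\leq2^{d/2}Q(t)$. Hence $Q(T)\leq Q(t_0)+C+\frac12Q(T)$.
\end{proof}

\subsection{The case with chemical decay ($\alpha>0$)}
Let $U=S-H$. It solves $\tau\p_tU-\Delta U+\alpha U=\rho$, with $U(0)=0$ if $\tau>0$. Using $|b|\leq A$ for $t\leq1$ and the exponential decay of $\|\nabla H(t)\|_\infty$ for $t\geq1$, we deduce from \eqref{b} that
\begin{equation}\label{bU}
|b|\leq\phi(0)|\nabla U|+\frac{C}{1+t}.
\end{equation}
We shall show that $\nabla U$ is square integrable in space and time. The small factor comes from the following inequality, in which time plays no role.

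\begin{lemma}\label{lem:log}
Let $d\geq2$ and let $\rho\in H^1(\R^d)$ satisfy $0\leq\rho\leq K$ and $\int\rho\leq M$. If $\delta>0$ is small enough in terms of $d$ and $M$, then
\[
\big\|(\rho-\sqrt\delta)_+\big\|_2^2\leq\frac{C_dK(M+K)}{|\log\delta|}\,\|\nabla w\|_2^2,\qquad w:=\log(1+\rho/\delta).
\]
\end{lemma}

\begin{proof}
Put $g=(\rho-\sqrt\delta)_+$, $m=\int g\leq M$ and $L=|\log\delta|\geq1$. Then $\|g\|_2^2\leq Km$, and $w\geq L/2$ wherever $g>0$. The Fourier transforms satisfy $|\hat g|\leq m$ and $|\hat w|\leq\int w\leq M/\delta$. We apply Plancherel's formula and split the frequencies into $|\xi|<\delta$, $\delta<|\xi|<1$ and $|\xi|>1$. With the Cauchy-Schwarz inequality in the last two zones, we get
\[
\frac L2\,m\leq\int gw\,dx\leq C_d\,\delta^d\,m\,\frac M\delta
+m\Big(\int_{\delta<|\xi|<1}\frac{d\xi}{|\xi|^2}\Big)^{1/2}\|\nabla w\|_2+\|g\|_2\|\nabla w\|_2 .
\]
For small $\delta$ the first term on the right is at most $Lm/4$. Since $d\geq2$, the integral in $\xi$ is at most $C_dL$. Therefore
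\[
Lm\leq C_d\sqrt m\,\big(\sqrt{ML}+\sqrt K\big)\|\nabla w\|_2 ,
\]
so that $m\leq C_d(M+K)L^{-1}\|\nabla w\|_2^2$. We conclude with $\|g\|_2^2\leq Km$.
\end{proof}

\begin{proposition}\label{prop:L2}
If $\alpha>0$, then $\displaystyle\int_0^\infty\|\nabla U(t)\|_2^2\,dt<\infty$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$ be small and let $w$ and $g$ be as above. For $T>0$ the quantities
\[
X=\int_0^T\|\nabla U\|_2^2\,dt,\qquad Y=\int_0^T\|\nabla w\|_2^2\,dt
\]
are finite, and the two identities below are licit (see the Appendix).

\smallskip
{\it Step 1 (The equation for $\rho$).} With $z=\rho/(\rho+\delta)$ we have
\[
\frac{d}{dt}\int w\,dx=\int|\nabla w|^2dx-\int z\,b\cdot\nabla w\,dx
\geq\frac12\|\nabla w\|_2^2-\frac12\int z^2|b|^2dx .
\]
Since $z^2\leq\min(1,\rho/\delta)$, inequality \eqref{bU} gives
\[
\int z^2|b|^2dx\leq2\phi(0)^2\|\nabla U\|_2^2+\frac{CM}{\delta(1+t)^2}.
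\]
We integrate in time and use $0\leq\int w\leq M/\delta$. This yields
\begin{equation}\label{YX}
Y\leq\frac{CM}\delta+2\phi(0)^2X .
\end{equation}

{\it Step 2 (The equation for $U$).} Write $\rho=\rho_1+g$ with $\rho_1=\min(\rho,\sqrt\delta)$, and multiply by $-\Delta U$:
\begin{align*}
\frac\tau2\frac d{dt}\|\nabla U\|_2^2+\|\Delta U\|_2^2+\alpha\|\nabla U\|_2^2
&=\int\nabla\rho_1\cdot\nabla U\,dx-\int g\,\Delta U\,dx\\
&\leq\frac\alpha2\|\nabla U\|_2^2+\frac1{2\alpha}\|\nabla\rho_1\|_2^2+\|\Delta U\|_2^2+\frac14\|g\|_2^2 .
\end{align*}
From $\nabla\rho=(\rho+\delta)\nabla w$ we get $|\nabla\rho_1|\leq2\sqrt\delta\,|\nabla w|$. The last term is bounded by Lemma~\ref{lem:log}, with $K$ from Lemma~\ref{lem:duh}. Integrating in time, we obtain
\begin{equation}\label{XY}
X\leq\eta(\delta)\,Y,\qquad \eta(\delta)=\frac{4\delta}{\alpha^2}+\frac{C_dK(M+K)}{\alpha|\log\delta|}.
\end{equation}

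Now fix $\delta$ so small that $2\phi(0)^2\eta(\delta)\leq\frac12$. Then \eqref{YX} and \eqref{XY} give $X\leq2\eta(\delta)CM/\delta$, which does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} for $\alpha>0$]
Let $t\geq2\ell>0$. In the integral $\Lambda(t,t/2)$ we use $|b|\leq A$ for $s<\ell$, and \eqref{bU} for $s>\ell$. By \eqref{hk} and the Cauchy-Schwarz inequality in $(s,x)$,
\[
\Lambda(t,t/2)\leq CA\sqrt\ell+C\ell^{-d/4}\Big(\int_{t/2}^\infty\|\nabla U(s)\|_2^2\,ds\Big)^{1/2}+\frac C{\sqrt t},
\]
with $C$ independent of $\ell$. Fix $\ell$ such that the first term is at most $\theta$. By Proposition~\ref{prop:L2} the other two tend to $0$ as $t\to\infty$. Thus $\Lambda(t,t/2)\leq2\theta$ for large $t$, and we conclude by \eqref{basic} and Lemma~\ref{lem:duh}(ii).
\end{proof}

\subsection{The case without chemical decay ($\alpha=0$)}

\begin{proof}[Proof of Theorem \ref{thm} for $\alpha=\tau=0$]
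Splitting the convolution \eqref{newton} at a radius $R$ gives $\|\nabla S\|_\infty\leq C(RN+MR^{1-d})$. The choice $R=(M/N)^{1/d}$ shows that $B^{d/(d-1)}\leq CM^{1/(d-1)}N^*$. Since also $B\leq A$ and $d\geq d/(d-1)$, we find
\[
C_dMB(t)^d\leq C\,M^{d/(d-1)}N^*(t),\qquad C=C(d,\phi(0),A).
\]
The right hand side is at most $\theta N^*(t)$ when $M\leq M_0(d,\phi(0),A)$. We conclude by \eqref{smooth} and Lemma~\ref{lem:duh}(ii).
\end{proof}

\begin{rem}\label{rem:gap}
In \cite[Lemma 5.1]{PVW}, a singular Gronwall inequality is applied with a coefficient $\kappa$ that tends to infinity with the scaling parameter, and the resulting bound is taken to be linear in $\kappa$. Such a bound does not hold in general. Indeed, the solution of $y(t)=1+\kappa\int_0^t(t-s)^{\beta-1}y(s)\,ds$ is $\sum_{n\geq0}(\kappa\Gamma(\beta)t^\beta)^n/\Gamma(n\beta+1)$, which grows faster than any power of $\kappa$. Theorem~\ref{thm} shows that the statement of \cite[Theorem 5.1]{PVW} is nevertheless true.
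\end{rem}

\begin{rem}
The drift has only been used through \eqref{b}. For the classical system ($\phi\equiv1$) with $\alpha>0$ and $S^0\in W^{1,\infty}$, a bounded density has a bounded drift by \eqref{green}. The proof therefore also gives the decay rate stated in \cite{NSU} for bounded solutions.
\end{rem}

\section{Radial steady states}\label{sec:steady}

Let $\alpha=0$. For a positive radial steady state, regular at the origin, the radial flux vanishes. In terms of $u=-r^{d-1}S'$, the problem becomes
\begin{equation}\label{ode}
u'=r^{d-1}\rho,\qquad \rho'=-\rho\,\frac u{r^{d-1}}\,\phi\Big(\frac u{r^{d-1}}\Big),\qquad u(0)=0,\quad\rho(0)=a>0 .
\end{equation}
By \eqref{asF}, $ae^{-Ar}\leq\rho\leq a$. Substituting $u=\int_0^rs^{d-1}\rho\,ds$ turns \eqref{ode} into a Volterra equation for $\rho$ with a locally Lipschitz nonlinearity. So there is a unique global solution, and it depends continuously on $a$ on bounded intervals. Its mass is $|\mathbb S^{d-1}|\,m(a)$, where $m(a)=\sup_ru(r)\in(0,\infty]$.

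\begin{theorem}\label{th:radial}
Assume \eqref{asF}. If $d>2$, no positive radial steady state has finite mass. If $d=2$, there is one of mass $M$ when $M>8\pi/\phi(0)$, and there is none when $M<8\pi/\phi(0)$. There is one of mass $8\pi/\phi(0)$ if and only if $\phi$ is constant near $0$.
\end{theorem}

This is \cite[Theorem 3.1]{PVW}, where the possibility that $\phi$ be constant near $0$ is left aside. The identity \eqref{poh} below is taken from there.

\begin{proof}
If $d>2$ and $m<\infty$, then $-(\log\rho)'\leq\min(A,\phi(0)mr^{1-d})$, which is integrable. Hence $\rho$ has a positive limit, a contradiction.

Let $d=2$ and $m_*=4/\phi(0)$. The positive function $P=r^2\rho=ru'$ satisfies
\begin{equation}\label{poh}
P'=\big(2-u\,\phi(u/r)\big)\,u',\qquad P(0)=0 .
\end{equation}

{\it Step 1 (Lower bound).} If $m<\infty$, then $P'$ is integrable. The limit of $P$ is $0$ because $\int^\infty P\,dr/r<\infty$. Thus
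\[
2m=\int_0^\infty\phi(u/r)\,uu'\,dr\leq\phi(0)\,\frac{m^2}2,
\]
that is $m\geq m_*$. Equality forces $\phi=\phi(0)$ on the range of $u/r$, which contains an interval $(0,s_0)$.

{\it Step 2 (Small $a$).} Let $\mu>m_*$, or $\mu=m_*$ if $\phi$ is constant near $0$. As long as $u\leq\mu$ we have $(u/r)^2\leq a\mu/2$, since $u\leq ar^2/2$. For small $a$ this implies $\phi(u/r)\geq4/\mu$, and then \eqref{poh} gives $0<P\leq2u(1-u/\mu)$. So $u$ never reaches $\mu$, and $m(a)\leq\mu$.

{\it Step 3 (Continuity).} As a supremum of continuous functions, $m$ is lower semicontinuous. Suppose $m(a)<\mu$. By Step 1 we can choose $R$ such that
\[
u(R)+P(R)<\mu,\qquad u(R)\min_{[0,\mu/R]}\phi>3 .
\]
These inequalities persist for $a'$ close to $a$. For such $a'$ and $r\geq R$, as long as $u\leq\mu$, we have $P'\leq-u'$ and therefore $u(r)\leq u(R)+P(R)<\mu$. Hence $m(a')\leq\mu$, and $m$ is continuous with values in $(0,\infty]$.

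Finally, $m(a)\geq\int_0^\infty are^{-Ar}dr=a/A^2$. By Step 2 and the intermediate value theorem, $m$ takes every value in $(m_*,\infty)$.
\end{proof}

\section{Derivation from the kinetic model}\label{sec:kin}

Let $V\subset\R^d$ be compact and rotation invariant, with $|V|>0$, and let $\lambda_0,\chi>0$. Let $\Psi\in C^1\cap L^\infty(\R)$ with $\Psi'<0$. The rescaled kinetic model of \cite{PVW} is
\begin{equation}\label{kin}
\va^2\p_tf_\va+\va v\cdot\nabla f_\va=\lambda_0\big(\rho_\va-|V|f_\va\big)+\chi\va\Big(\int_V\Psi_\va f_\va\,dv-|V|\Psi_\va f_\va\Big).
\end{equation}
Here $\rho_\va=\int_Vf_\va\,dv$ and $\Psi_\va=\Psi(\va\p_tS_\va+v\cdot\nabla S_\va)$, and $S_\va$ solves the second equation of \eqref{ksf} with source $\rho_\va$. When $\alpha=\tau=0$ its derivatives are those of the Newtonian potential. For the existence of solutions, see \cite{ENV}.

\begin{theorem}\label{th:kin}
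Let $d\geq2$, $\tau\in\{0,1\}$ and $\alpha\geq0$. Let $f_\va\geq0$ be solutions of \eqref{kin} in $L^\infty_{\rm loc}([0,\infty);L^1\cap L^2)$, with fixed data $f^0\in L^1\cap L^2$ and $S^0\in L^\infty$. Every sequence $\va\to0$ has a subsequence along which $f_\va\rightharpoonup\rho/|V|$ in $L^2_{\rm loc}$ and $\nabla S_\va\to\nabla S$ in $L^1_{\rm loc}$. The limit is a weak solution of \eqref{ksf}, with $D\Delta\rho$ in place of $\Delta\rho$, with $\rho^0=\int_Vf^0dv$, and with
\[
D=\frac1{\lambda_0|V|^2}\int_Vv_1^2\,dv,\qquad \phi(s)=-\frac\chi{\lambda_0|V|\,s}\int_Vv_1\Psi(sv_1)\,dv>0 .
\]
\end{theorem}

We have included in $\phi$ the factor $\chi$ that appears in the limiting flux of \cite{PVW}. The energy estimate and the use of moments are those of \cite{CMPS,ENV,PVW}. The shortcut is in Step 2, which needs no estimate on $\p_t\nabla S_\va$.

\begin{proof}
We work on $(0,T)$, and put $\lambda=\lambda_0|V|$, $r_\va=f_\va-\rho_\va/|V|$ and $j_\va=\int_Vvf_\va\,dv=\int_Vvr_\va\,dv$.

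{\it Step 1 (Energy).} Multiplying \eqref{kin} by $f_\va$ gives, with norms in $(x,v)$,
\[
\frac{\va^2}2\frac d{dt}\|f_\va\|_2^2+\lambda\|r_\va\|_2^2=-\chi\va|V|\iint\Psi_\va f_\va r_\va\,dv\,dx\leq\frac\lambda2\|r_\va\|_2^2+C\va^2\|f_\va\|_2^2 .
\]
As the mass is conserved, $f_\va$ is bounded in $L^\infty(0,T;L^1\cap L^2)$. Moreover $r_\va$ and $j_\va$ are $O(\va)$ in $L^2(0,T;L^2)$, so $\p_t\rho_\va=-\dv(j_\va/\va)$ is bounded in $L^2(0,T;H^{-1})$. Along a subsequence, $\rho_\va(t)\rightharpoonup\rho(t)$ in $L^2$ uniformly in $t$, and $j_\va(t)\to0$ in $L^2$ for almost every $t$. In particular $\rho(0)=\rho^0$ and $f_\va\rightharpoonup\rho/|V|$.

{\it Step 2 (The signal).} Let $y_\va$ be bounded in $L^\infty(0,T;L^1\cap L^2)$, with $y_\va(t)\rightharpoonup y(t)$ in $L^2$ for almost every $t$. We claim that $\cT y_\va\to\cT y$ in $L^1_{\rm loc}$. The operator $\cT$ is a convolution, in $x$ with a kernel $O(|x|^{1-d})$ if $\tau=0$, and in $(t,x)$ with an integrable kernel if $\tau=1$. For a bounded kernel with compact support, the claim follows by dominated convergence. Our kernel differs from such a kernel by a term arbitrarily small in $L^1$ and a term arbitrarily small in $L^\infty$. Both contribute uniformly small errors, by the $L^1$ bound on $y_\va$. This proves the claim. Now
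\[
\nabla S_\va=\nabla H+\cT\rho_\va,\qquad
\va\p_tS_\va=-\sum_i(\cT j_{\va,i})_i+\va\tau\big(\p_tH+e^{-\alpha t}G(t)*\rho^0\big).
\]
By the claim, after a further extraction, $\nabla S_\va\to\nabla S:=\nabla H+\cT\rho$ in $L^1_{\rm loc}$ and $\Psi_\va\to\Psi(v\cdot\nabla S)$ almost everywhere.

{\it Step 3 (The limit).} The moments of order $0$ and $1$ of \eqref{kin} combine into
\[
\lambda\,\p_t\rho_\va=\dv\Big(\va\p_tj_\va+\int_Vv\,\big(v\cdot\nabla f_\va+\chi|V|\Psi_\va f_\va\big)\,dv\Big).
\]
Since $\Psi_\va$ is bounded, we may pass to the limit in the sense of distributions:
\[
\p_t\rho=D\Delta\rho+\frac\chi\lambda\dv\Big(\rho\int_Vv\,\Psi(v\cdot\nabla S)\,dv\Big).
\]
Rotation invariance gives the formula for $\phi$, and $\Psi'<0$ gives its sign.
\end{proof}

\section{Conclusion and open questions}

With chemical degradation, the decay of solutions to the FLKS system follows from two energy inequalities, one for $\log(1+\rho/\delta)$ and one for the signal, combined with Duhamel's formula. The size of the mass only affects the choice of $\delta$.

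By \eqref{XY}, our $\delta$ is exponentially small for large masses, and we do not know the optimal dependence of the constant of Theorem~\ref{thm} on $M$. For $d=2$ and $\alpha=\tau=0$, our argument does not decide whether decay holds for all $M<8\pi/\phi(0)$, a question raised in \cite{PVW}.

\appendix
\section{Standard facts on the heat equation}

The heat kernel $G(s,x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ satisfies, by scaling,
\begin{equation}\label{hk}
\|G(s)\|_\infty\leq s^{-d/2},\qquad\|\nabla G(s)\|_1=C_ds^{-1/2},\qquad\|\nabla G(s)\|_2^2=C_ds^{-1-d/2}.
\end{equation}
Since $\int_0^\infty|\nabla G(s,x)|\,ds=C_d|x|^{1-d}$, for $\tau=0$ and $\alpha\geq0$ we have
\begin{equation}\label{newton}
|\nabla S|\leq C_d\,|x|^{1-d}*\rho .
\end{equation}

For a solution of \eqref{ksf}, we have $\rho^0\in L^2$ and $\rho b\in L^2((0,T)\times\R^d)$. The $L^2$ theory of the heat equation then gives $\rho\in L^2(0,T;H^1)$ and $\p_t\rho\in L^2(0,T;H^{-1})$. Consequently
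\[
\frac d{dt}\int F(\rho)\,dx=-\int F''(\rho)\,(\nabla\rho-\rho b)\cdot\nabla\rho\,dx
\]
whenever $F\in C^2([0,\infty))$, $F(0)=F'(0)=0$ and $F''$ is bounded. Step 1 of Proposition~\ref{prop:L2} is the case $F(s)=s/\delta-\log(1+s/\delta)$, together with the conservation of mass. For $\alpha>0$, the same theory gives $U\in L^2(0,T;H^2)$ and $\tau\p_tU\in L^2(0,T;L^2)$, which justifies Step 2.

\end{document}
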